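\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\wh}{\widehat{\omega}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Inner functions in weighted weak Besov spaces]{A sharp weight condition for inner functions in weak Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all weights for which the inner functions in the associated weak Besov class are exactly the exponential Blaschke products. For these weights we obtain sharp norm estimates, and describe the inner functions of every order of smoothness by their zeros and singular measures. This also answers a question of Gr\"ohn and Nicolau on weak Hardy spaces.
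\end{abstract}

\maketitle

\section{Introduction}

Write $\Hol$ for the set of holomorphic functions on the unit disc $\D$. A bounded function $\Theta\in\Hol$ is inner if its radial limits are unimodular almost everywhere on $\T$. It then factors as
\begin{equation*}
\Theta(z)=B(z)\exp\left(-\int_{\T}\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\right),
\end{equation*}
where $\nu$ is a positive singular measure and $B$ is a Blaschke product, whose zeros $\{z_n\}$ are listed according to multiplicity \cite[Chapter~II]{G}. Unimodular constants are absorbed in $B$. One would like to read off the size of $\Theta'$ from $\{z_n\}$ and $\nu$.

For Hardy and Bergman spaces this problem goes back to the work of Ahern and Clark, see \cite{A79,A83,AC}. Later contributions include \cite{C,GGJ,GN17,PR,RS}. Let $1<p<\infty$ and $d\mu_p(z)=(1-\abs{z})^{p-2}\,dA(z)$, where $A$ is area measure. Kim \cite{K} showed that the Besov condition $\Theta'\in L^p(\D,\mu_p)$ forces $\Theta$ to be a finite Blaschke product. Slightly weaker conditions lead to the exponential Blaschke products, which are those for which
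\begin{equation*}
M(B)=\sup_{j\geq1}\,\#\{n:z_n\in\A_j\}<\infty,\qquad
\A_j=\{z:2^{-j}<1-\abs{z}\leq 2^{-j+1}\}.
\end{equation*}
Among inner functions, they are characterized by each of the following properties:
\begin{itemize}
\item $\int_{\T}\abs{\Theta'(r\xi)}^p\,\abs{d\xi}=O((1-r)^{1-p})$, by work of Verbitski\u{\i}, Ahern and Jevti\'c \cite{AJ,J,V};
\item $\Theta'$ is in the weak Hardy space $H^1_w$, by Cima and Nicolau \cite{CN};
\item $\Theta$ is in the weak Besov space $\B^p_w$, that is, $\Theta'$ is in weak $L^p(\D,\mu_p)$, by Gr\"ohn and Nicolau \cite[Theorem~2]{GN14}.
\end{itemize}
Each of these properties implies an estimate
\begin{equation}\label{eq:poly}
\big|\{\xi\in\T:(1-r)\abs{\Theta'(r\xi)}>\e\}\big|\leq C\,(1-r)\,\Phi(\e),\quad 0<r,\e<1,
\end{equation}
with $\Phi(\e)=\e^{-p}$. Here $\abs{E}$ is the length of $E\subset\T$; for the third property see Proposition~\ref{prop:basic}(i) below. In this paper we replace the power weight in $\B^p_w$ by an arbitrary weight, and find the exact condition under which the theorem of Gr\"ohn and Nicolau remains true. One consequence is that \eqref{eq:poly} with $\Phi(\e)=\exp(\e^{-a})$ still characterizes exponential Blaschke products when $0<a<2$, and no longer does so when $a=2$.

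\subsection{Notation}

For a measurable function $g$ on $\D$ and $\lambda>0$, let
\begin{equation*}
d_g(y,\lambda)=\big|\{\xi\in\T:\abs{g((1-y)\xi)}>\lambda\}\big|,\quad 0<y\leq1,
\end{equation*}
and put $d_g(y,\lambda)=0$ for $y>1$. The weak spaces $L^s_w=L^s_w(\T)$ and $H^s_w\subset\Hol$ are defined by the finiteness of
\begin{equation*}
\nm{g}_{L^s_w}^s=\sup_{\lambda>0}\lambda^s\big|\{\abs{g}>\lambda\}\big|,\qquad
\nm{f}_{H^s_w}^s=\sup_{y,\lambda>0}\lambda^s d_f(y,\lambda).
\end{equation*}

With an inner function $\Theta$ we associate three functions which are given explicitly by its zeros and its singular measure. Fix $1<\alpha<\infty$, and set
\begin{align*}
P_\Theta(z)&=\sum_n\frac{1-\abs{z_n}^2}{\abs{1-\overline{z}_nz}^2}+2\int_{\T}\frac{d\nu(\zeta)}{\abs{1-\overline{\zeta}z}^2}, && z\in\overline{\D},\\
G_\Theta(z)&=\min\big\{P_\Theta(z),(1-\abs{z})^{-1}\big\}, && z\in\D,\\
F_\Theta(\xi)&=\sum_{\abs{\xi-z_n}<\alpha(1-\abs{z_n})}\frac{1}{1-\abs{z_n}}, && \xi\in\T.
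\end{align*}
The norm $\nm{P_\Theta}_{L^s_w}$ refers to the restriction of $P_\Theta$ to $\T$. If $b_n$ is the Blaschke factor with zero $z_n$, then $1-\abs{b_n(z)}^2$ equals $1-\abs{z}^2$ times the $n$th term of $P_\Theta(z)$. Therefore
\begin{equation}\label{eq:modulus}
1-(1-\abs{z}^2)P_\Theta(z)\leq\abs{\Theta(z)}^2\leq\exp\big(-(1-\abs{z}^2)P_\Theta(z)\big),\quad z\in\D,
\end{equation}
and the Schwarz--Pick lemma gives
\begin{equation}\label{eq:SP}
\abs{\Theta'(z)}\leq\frac{1-\abs{\Theta(z)}^2}{1-\abs{z}^2}\leq G_\Theta(z),\quad z\in\D.
\end{equation}
For $0\leq r\leq\rho\leq1$, $\abs{w}\leq1$ and $\xi\in\T$, we have
\begin{equation}\label{eq:radial}
\abs{1-\overline{w}\rho\xi}\leq2\abs{1-\overline{w}r\xi},\quad\text{and hence}\quad P_\Theta(r\xi)\leq4P_\Theta(\rho\xi).
\end{equation}
Unless stated otherwise, $C$ and $c$ are positive constants which depend at most on $\alpha$ and on the parameters $s$ and $\omega$ introduced next. Two quantities are comparable if their ratio lies between two such constants.

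\subsection{Weighted weak Besov classes}

A weight is a measurable function $\omega\colon(0,\infty)\to[0,\infty)$ such that
\begin{equation*}
0<\wh(t):=\int_0^t\omega(x)\,dx<\infty,\quad t>0.
\end{equation*}
No monotonicity, doubling or other regularity is assumed. For $0<s<\infty$, define
\begin{equation}\label{eq:def}
\begin{split}
[g]_{\omega,s}&=\sup_{\lambda>0}\,\lambda^{s+1}\int_{\{\abs{g}>\lambda\}}\omega\big(\lambda(1-\abs{z})\big)\,dA(z)\\
&=\sup_{\lambda>0}\,\lambda^s\int_0^\lambda d_g(t/\lambda,\lambda)\,(1-t/\lambda)\,\omega(t)\,dt,
\end{split}
\end{equation}
and let $\B^{\omega,s}_w=\{f\in\Hol:[f']_{\omega,s}<\infty\}$. If $\omega(t)=t^\beta$ with $\beta>-1$, then $[g]_{\omega,s}$ is the $p$th power of the weak $L^p$ norm of $g$ with respect to $(1-\abs{z})^\beta\,dA(z)$, where $p=s+\beta+1$. In particular, $\B^{\omega,1}_w=\B^p_w$ for $\omega(t)=t^{p-2}$.

Suppose that $\abs{g(z)}\leq(1-\abs{z})^{-1}$, as is the case for $g=\Theta'$ and $g=G_\Theta$. Then only $t<1$ contributes to \eqref{eq:def}. The function
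\begin{equation*}
W_g(\lambda)=\int_0^1d_g(t/\lambda,\lambda)\,\omega(t)\,dt
\end{equation*}
is bounded by $2\pi\wh(1)$, and $1-t/\lambda\geq1/2$ for $t<1$ and $\lambda\geq2$. Hence
\begin{equation}\label{eq:W}
[g]_{\omega,s}\leq\sup_{\lambda>0}\lambda^sW_g(\lambda),\quad\text{and the two sides are finite simultaneously.}
\end{equation}

All our results are governed by the condition
\begin{equation}\label{eq:L}
\int_0^1t\,\log\frac{1}{\wh(t)}\,dt<\infty.\tag{L}
\end{equation}
It holds for all power weights, and for weights which behave like $t^{-1}(\log t)^{-2}$ near the origin. It holds for $\omega(t)=\exp(-t^{-a})$, $a>0$, if and only if $a<2$.

\begin{proposition}\label{prop:basic}
Let $\omega$ be a weight, and let $0<s<\infty$.
\begin{enumerate}
\item[(i)] If $f\in\Hol$ satisfies $(1-\abs{z})\abs{f'(z)}\leq1$ in $\D$, then
\begin{equation*}
d_{f'}(y,\lambda)\leq\frac{C\,[f']_{\omega,s}}{\lambda^s\,\wh(\lambda y/4)},\quad y,\lambda>0.
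\end{equation*}
\item[(ii)] If \eqref{eq:L} fails, then $\B^{\omega,s}_w$ contains a non-constant singular inner function $S$ such that
\begin{equation}\label{eq:little}
\lim_{\abs{z}\to1^-}\frac{(1-\abs{z})\abs{S'(z)}}{1-\abs{S(z)}^2}=0.
\end{equation}
\end{enumerate}
\end{proposition}

Inner functions satisfying \eqref{eq:little} at a prescribed, sufficiently regular and non-square-summable rate were constructed by Smith \cite{S} and by Aleksandrov, Anderson and Nicolau \cite{AAN}. Part (ii) rests on the same phenomenon. We give a direct construction because our weights have no regularity.

\subsection{Derivatives of inner functions}

The main result is as follows.

\begin{theorem}\label{thm:main}
For any weight $\omega$, the following statements are equivalent:
\begin{enumerate}
\item[(a)] the inner functions in $\B^{\omega,1}_w$ are exactly the exponential Blaschke products;
\item[(b)] $\B^{\omega,1}_w$ contains no non-constant singular inner function;
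\item[(c)] $\omega$ satisfies \eqref{eq:L}.
\end{enumerate}
\end{theorem}

The choice $\omega(t)=t^{p-2}$ gives \cite[Theorem~2]{GN14}. The restrictions in the definition of a weight exclude nothing of interest. If $\omega$ is not integrable on any interval $(0,t)$, then even $f(z)=z$ lies outside $\B^{\omega,1}_w$. If $\omega$ vanishes near $0$, then it is dominated by a weight violating \eqref{eq:L}, so that (b) fails.

The claim made after \eqref{eq:poly} also follows. If \eqref{eq:poly} holds with $\Phi(\e)=\exp(\e^{-a})$ and $a<2$, then $\Theta\in\B^{\omega,1}_w$ for $\omega=1/\Phi$ by \eqref{eq:W}, and Theorem~\ref{thm:main} applies. On the other hand, Proposition~\ref{prop:basic} with $s=1$ and $\omega(t)=\exp(-t^{-2}/128)$ produces a non-constant singular inner function which satisfies \eqref{eq:poly} with $\Phi(\e)=\exp(\e^{-2})$.

The next result gives the optimal dependence on $M(B)$. It applies in particular to the $p$th power of the norm in $\B^p_w$.

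\begin{theorem}\label{thm:sharp}
Let $\omega$ satisfy \eqref{eq:L}. If $B$ is a non-constant exponential Blaschke product and $M=M(B)$, then
\begin{equation*}
\frac{c\,M}{\log(1+M)}\leq[B']_{\omega,1}\leq C\,M\log(1+M).
\end{equation*}
Each bound is attained, up to a constant factor, by finite Blaschke products with arbitrarily large $M$.
\end{theorem}

We turn to other orders of smoothness. For $1/2<s<1$, Gr\"ohn and Nicolau \cite[Theorem~1]{GN17} proved that a Blaschke product $B$ has $B'\in H^s$ if and only if $F_B\in L^s(\T)$. In \cite[Section~5]{GN17} they asked whether the same is true for the weak spaces. The equivalence of (b) and (c) below gives an affirmative answer.

\begin{theorem}\label{thm:range}
Let $1/2<s\leq1$, and let $\omega$ satisfy \eqref{eq:L}. For an inner function $\Theta$, the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\Theta\in\B^{\omega,s}_w$;
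\item[(b)] $\Theta'\in H^s_w$;
\item[(c)] $\Theta$ is a Blaschke product and $F_\Theta\in L^s_w$;
\item[(d)] $K_s(\Theta):=\sup_{0\leq r<1}(1-r)^{-s}\,\big|\{\xi\in\T:\abs{\Theta(r\xi)}<1/2\}\big|<\infty$.
\end{enumerate}
In this case $[\Theta']_{\omega,s}$, $\nm{\Theta'}_{H^s_w}^s$, $\nm{F_\Theta}_{L^s_w}^s$ and $K_s(\Theta)$ are comparable.
\end{theorem}

By Proposition~\ref{prop:basic}(ii), condition \eqref{eq:L} is necessary here as well. For $s>1$ only finite Blaschke products remain, see Section~\ref{sec:range}. For $s\leq1/2$ the theorem is false, since the derivative of $\exp((z+1)/(z-1))$ belongs to $H^{1/2}_w$. Our last result covers the whole range of $s$, by taking the singular measure into account.

\begin{theorem}\label{thm:all}
Let $0<s<\infty$, and let $\omega$ be a weight. The equivalence
\begin{equation*}
\Theta\in\B^{\omega,s}_w\iff[G_\Theta]_{\omega,s}<\infty
\end{equation*}
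holds for all inner functions $\Theta$ if and only if $\omega$ satisfies \eqref{eq:L}.
\end{theorem}

In view of \eqref{eq:SP}, this is a weak-type counterpart of the results of Ahern \cite{A79,A83}, extended to doubling weights in \cite{PR}, which say that the Schwarz--Pick inequality can be reversed in Bergman norms. With power weights, Theorem~\ref{thm:all} describes the inner functions whose derivative is in weak $L^p$ with respect to $(1-\abs{z})^\beta\,dA(z)$, whenever $\beta>-1$ and $p>\beta+1$. For $p\leq\beta+1$ every inner function has this property, by \eqref{eq:SP}.

The proofs occupy the rest of the paper. They do not use the earlier characterizations of exponential Blaschke products.

\section{Proof of Proposition~\ref{prop:basic}}

\subsection{Proof of Proposition~\ref{prop:basic}(i)}

Let $0<y\leq1$, write $d=d_{f'}$, and define
\begin{equation*}
T(y,\lambda)=\int_{\T}\log_2^+\frac{\abs{f'((1-y)\xi)}}{\lambda}\,\abs{d\xi}.
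\end{equation*}
By subharmonicity, $T(y,\lambda)$ does not decrease when $y$ decreases. Moreover,
\begin{equation*}
d(y,2\lambda)\leq T(y,\lambda)\leq d(y,\lambda)+T(y,2\lambda).
\end{equation*}
Fix $0<t\leq\lambda y/2$, and put $\lambda_i=2^i\lambda$ and $y_i=t/\lambda_i$. Then
\begin{equation*}
T(y_i,\lambda_i)\leq d(y_i,\lambda_i)+T(y_{i+1},\lambda_{i+1}),\qquad
T(y_i,\lambda_i)\leq d(y_i,\lambda_i)\log_2^+(1/t),
\end{equation*}
where the second inequality comes from the bound on $f'$. If $\sum_id(y_i,\lambda_i)$ converges, then the second inequality shows that $T(y_i,\lambda_i)\to0$. Iterating the first one, we obtain in all cases
\begin{equation*}
d(y,2\lambda)\leq T(y_0,\lambda_0)\leq\sum_{i=0}^\infty d(t/\lambda_i,\lambda_i).
\end{equation*}
Now integrate against $\omega(t)\,dt$ over $(0,\lambda y/2)$. Since $t/\lambda_i\leq1/2$ there, \eqref{eq:def} gives
\begin{equation*}
\wh(\lambda y/2)\,d(y,2\lambda)\leq2\,[f']_{\omega,s}\sum_{i=0}^\infty\lambda_i^{-s}.
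\end{equation*}
Replacing $\lambda$ by $\lambda/2$ proves the assertion.

\subsection{Proof of Proposition~\ref{prop:basic}(ii)}

For $k\geq1$, let $t_k$ be the largest $t\in[0,1]$ with $\wh(t)\leq8^{-ks}$. The sequence $\{t_k\}$ is positive, non-increasing and tends to $0$. Since \eqref{eq:L} fails,
\begin{equation*}
\sum_{k=1}^\infty t_k^2=2\int_0^1t\,\#\{k\geq1:\wh(t)\leq8^{-ks}\}\,dt=\infty.
\end{equation*}
Let $N_k=\lceil8^k/t_k\rceil$ and $a_k=at_k$, where $0<a\leq1/2$ is an absolute constant to be chosen. Then $8^k\leq t_kN_k\leq2\cdot8^k$ and $N_{k+1}\geq4N_k$. Put
\begin{equation*}
q_k(z)=1+\frac{a_k}{2}\big(z^{N_k}+z^{-N_k}\big),\quad
R_n(\theta)=\prod_{k\leq n}q_k(e^{i\theta}),\quad
h_k(z)=a_kz^{N_k}\prod_{j<k}q_j(z),
\end{equation*}
with $R_0=1$. Because $N_{k+1}\geq4N_k$ and $\sum a_k^2=\infty$, the Riesz products $R_n\,d\theta/(2\pi)$ converge weak-$*$ to a singular probability measure \cite[Chapter~V, \S7]{Z}. Let $H$ be its Herglotz integral, and let $S=e^{-H}$. This is a non-constant singular inner function. Each $h_k$ is a polynomial with $h_k(0)=0$ and $\Real h_k(e^{i\theta})=R_k(\theta)-R_{k-1}(\theta)$. Hence $H=1+\sum_kh_k$ in $\D$.

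Write $z=e^{-x+i\theta}$ with $x\geq0$. Since $a_j\leq q_j(e^{i\theta})$, we have
\begin{align*}
\abs{q_j(z)}&\leq q_j(e^{i\theta})+a_j(e^{N_jx}-1)\leq q_j(e^{i\theta})\,e^{N_jx},\\
\abs{zq_j'(z)}&\leq N_j\,q_j(e^{i\theta})\,e^{N_jx}.
\end{align*}
As $\sum_{j<k}N_j\leq N_k/3$, it follows that
\begin{equation}\label{eq:hk}
\abs{h_k(z)}\leq aR_{k-1}(\theta)e^{-2N_kx/3},\qquad
\abs{zh_k'(z)}\leq3a\,8^kR_{k-1}(\theta)e^{-2N_kx/3}.
\end{equation}

Suppose that $1/N_{n+1}<x\leq1/N_n$ for some $n\geq1$. We have $R_{k-1}\leq2^{\abs{k-1-n}}R_n$ for all $k$, and $N_kx\geq4^{k-n-1}$ for $k>n$. Summing \eqref{eq:hk} gives
\begin{equation*}
\abs{zH'(z)}\leq C_0a\,8^nR_n(\theta),\qquad\sum_{k>n}\abs{h_k(z)}\leq C_0aR_n(\theta),
\end{equation*}
with an absolute constant $C_0\geq8$. Integrating the second estimate in \eqref{eq:hk} along the radius, and using $8^nx\leq t_n\leq1$, we also get
\begin{equation*}
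\sum_{k\leq n}\abs{h_k(z)-h_k(e^{i\theta})}\leq8a\,8^nx\,R_n(\theta)\leq C_0aR_n(\theta).
\end{equation*}
Choose $a=1/(4C_0)$. Then $\Real H(z)\geq R_n(\theta)/2$, and since $\abs{z}\geq1/2$,
\begin{equation}\label{eq:S}
\frac{\abs{S'(z)}}{1-\abs{S(z)}^2}=\frac{\abs{H'(z)}}{2\sinh\Real H(z)}\leq\frac{\abs{H'(z)}}{2\Real H(z)}\leq8^n.
\end{equation}
This proves \eqref{eq:little}, because $(1-\abs{z})8^n\leq t_n\to0$.

Finally, let $\lambda>1$ exceed the maximum of $\abs{S'}$ on $\abs{z}\leq e^{-1/N_1}$, and let $8^{k-1}\leq\lambda<8^k$. If $\abs{S'(z)}>\lambda$, then \eqref{eq:S} shows that $1-\abs{z}\leq1/N_k$, and so $\lambda(1-\abs{z})\leq t_k$. Hence $W_{S'}(\lambda)\leq2\pi\wh(t_k)\leq2\pi\lambda^{-s}$. By \eqref{eq:W}, $S\in\B^{\omega,s}_w$.

\section{Proof of Theorem~\ref{thm:main}}

We pass from $\Theta'$ to the sublevel sets of $\Theta$, then to $P_\Theta$, and finally to the zeros. The auxiliary results are stated for general $s$, since they will be used again. Put
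\begin{equation*}
m_\Theta(y,\delta)=d_{1-\abs{\Theta}^2}(y,\delta),\qquad m_\Theta(y)=m_\Theta(y,3/4),\qquad\Omega=\{\abs{\Theta}<1/4\}.
\end{equation*}
Thus $K_s(\Theta)=\sup_{y>0}y^{-s}m_\Theta(y)$, a definition we use for all $s>0$. The first lemma is obtained by averaging over Frostman shifts, a familiar device in this subject; see \cite{A79,J,RS}.

\begin{lemma}\label{lem:key}
Let $\Theta$ be inner.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that
\begin{equation*}
\frac{1-\abs{\Theta(z)}^2}{1-\abs{z}^2}\leq C\int_\Omega\frac{(1-\abs{w})\abs{\Theta'(w)}^2}{\abs{1-\overline{w}z}^2}\,dA(w),\quad z\in\D.
\end{equation*}
\item[(ii)] For each $0<\delta<1$ there is $L=L(\delta)>1$, depending only on $\delta$, such that
\begin{equation*}
m_\Theta(y,\delta)\leq L\int_0^{Ly}\Big(\e(h)^2\,m_\Theta(h)+d_{\Theta'}\big(h,\e(h)/h\big)\Big)\frac{dh}{h}
\end{equation*}
for every $y>0$ and every positive measurable function $\e$.
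\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Theta$ is not constant. By Frostman's theorem \cite[Chapter~II, Theorem~6.4]{G}, $\Theta_a=(\Theta-a)/(1-\overline{a}\Theta)$ is a Blaschke product for almost every $a\in\D$. For such $a$ with $\abs{a}<1/4$, \eqref{eq:modulus} gives
\begin{equation*}
\frac{1-\abs{\Theta(z)}^2}{1-\abs{z}^2}\leq2\,\frac{1-\abs{\Theta_a(z)}^2}{1-\abs{z}^2}\leq2\sum_{\Theta(w)=a}\frac{1-\abs{w}^2}{\abs{1-\overline{w}z}^2}.
\end{equation*}
Integrating in $a$ and substituting $a=\Theta(w)$ proves (i).

For (ii), let $\abs{z}=1-y$ and $\abs{w}=1-h$. We have
\begin{equation}\label{eq:kernel}
\int_{\T}\frac{\abs{d\xi}}{\abs{1-\overline{w}z\xi}^2}=\frac{2\pi}{1-\abs{wz}^2}\leq\frac{2\pi}{\max\{y,h\}}.
\end{equation}
Multiply (i) by $1-\abs{z}^2\leq2y$. Since $h\abs{\Theta'(w)}\leq1$, the points with $h>Ly$ contribute at most $Cy\int_{Ly}^\infty h^{-2}\,dh=C/L$ to the right-hand side. If $L\geq2C/\delta$ and $1-\abs{\Theta(z)}^2>\delta$, then
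\begin{equation*}
\frac{\delta}{2}\leq Cy\int_{\Omega\cap\{h\leq Ly\}}\frac{h\abs{\Theta'(w)}^2}{\abs{1-\overline{w}z}^2}\,dA(w).
\end{equation*}
Integrating over these $z$ and using \eqref{eq:kernel}, we find
\begin{equation*}
m_\Theta(y,\delta)\leq\frac{C}{\delta}\int_{\Omega\cap\{h\leq Ly\}}\big(h\abs{\Theta'(w)}\big)^2\,\frac{dA(w)}{h}.
\end{equation*}
The square is at most $\e(h)^2$ where $\abs{\Theta'(w)}\leq\e(h)/h$, and at most $1$ elsewhere. This proves (ii), with $L$ a large absolute multiple of $1/\delta$.
\end{proof}

Taking $\e\equiv1$ makes the second term vanish, so that
\begin{equation}\label{eq:levels}
m_\Theta(y,\delta)\leq L(\delta)\int_0^{L(\delta)y}m_\Theta(h)\,\frac{dh}{h}.
\end{equation}
The next proposition is the step in which \eqref{eq:L} is used.

\begin{proposition}\label{prop:level}
Let $0<s<\infty$, and let $\omega$ satisfy \eqref{eq:L}. Then $K_s(\Theta)\leq C\,[\Theta']_{\omega,s}$ for every inner function $\Theta$.
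\end{proposition}

\begin{proof}
The function $\psi(t)=t^s\,\wh(t/4)$ is an increasing homeomorphism of $(0,\infty)$. By Proposition~\ref{prop:basic}(i),
\begin{equation}\label{eq:psi}
d_{\Theta'}(h,\e/h)\leq C\,[\Theta']_{\omega,s}\,\frac{h^s}{\psi(\e)},\quad h,\e>0.
\end{equation}
By Fubini's theorem and \eqref{eq:L},
\begin{equation*}
J(\eta):=\int_0^\eta\psi^{-1}(v)^2\,\frac{dv}{v}=2\int_0^{\psi^{-1}(\eta)}t\log\frac{\eta}{\psi(t)}\,dt<\infty.
\end{equation*}
In particular, $J(\eta)\to0$ as $\eta\to0^+$. Let $L=L(3/4)$, and fix $\eta>0$ such that $2LJ(\eta)/s\leq1/(2L^s)$. Given $y>0$, apply Lemma~\ref{lem:key}(ii) with
\begin{equation*}
\e(h)=\psi^{-1}\Big(\eta\,\big(h/(Ly)\big)^{s/2}\Big).
\end{equation*}
For this choice,
\begin{equation*}
\int_0^{Ly}\e(h)^2\,\frac{dh}{h}=\frac{2J(\eta)}{s},\qquad
\int_0^{Ly}\frac{h^s}{\psi(\e(h))}\,\frac{dh}{h}=\frac{2(Ly)^s}{s\eta}.
\end{equation*}
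Together with \eqref{eq:psi}, this shows that $m^*(y)=\sup_{h\leq y}m_\Theta(h)$ satisfies
\begin{equation*}
m^*(y)\leq\frac{m^*(Ly)}{2L^s}+C\,[\Theta']_{\omega,s}\,y^s,\quad y>0.
\end{equation*}
Since $m^*\leq2\pi$, iteration gives $m^*(y)\leq2C\,[\Theta']_{\omega,s}\,y^s$.
\end{proof}

Strong-type versions of the following estimate appear in \cite{C,GN17}.

\begin{proposition}\label{prop:P}
If $s>1/2$ and $\Theta$ is inner, then $\nm{P_\Theta}_{L^s_w}^s\leq CK_s(\Theta)$.
\end{proposition}

\begin{proof}
Divide $\A_j$ into $2^j$ congruent sectors, and let $\mathcal{Q}_j$ be the family of those which meet $\Omega$. For $Q\in\mathcal{Q}_j$, pick $w\in Q\cap\Omega$. By \eqref{eq:SP}, $\abs{\Theta}<1/2$ on the disc with center $w$ and radius $(1-\abs{w})/8$. These discs have bounded overlap, have area at least $c\,4^{-j}$, and lie in $\{1-\abs{z}\leq2^{2-j}\}$. Hence
\begin{equation}\label{eq:count}
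\#\mathcal{Q}_j\leq C\,4^j\int_0^{2^{2-j}}m_\Theta(h)\,dh\leq CK_s(\Theta)\,2^{j(1-s)}.
\end{equation}

Let $\xi\in\T$. By Fatou's lemma, $\liminf_{r\to1^-}P_\Theta(r\xi)\geq P_\Theta(\xi)$. The second inequality in \eqref{eq:modulus}, Lemma~\ref{lem:key}(i) and \eqref{eq:radial} therefore give
\begin{equation*}
P_\Theta(\xi)\leq\liminf_{r\to1^-}\frac{1-\abs{\Theta(r\xi)}^2}{1-r^2}\leq C\int_\Omega\frac{dA(w)}{(1-\abs{w})\abs{\xi-w}^2}.
\end{equation*}
The annulus $\A_j$ contributes at most $C2^j$ to the last expression. So, for a small absolute constant $c$, the annuli with $2^j\leq c\lambda$ contribute at most $\lambda/2$ in total. Let $\xi_Q\in\T$ be the midpoint of the radial projection of $Q\in\mathcal{Q}_j$. Then $\abs{\xi-\xi_Q}\leq C\abs{\xi-w}$ for $w\in Q$, and thus
\begin{equation*}
P_\Theta(\xi)\leq\frac{\lambda}{2}+C\sum_{2^j>c\lambda}\,\sum_{Q\in\mathcal{Q}_j}\frac{2^{-j}}{\abs{\xi-\xi_Q}^2}.
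\end{equation*}
If $P_\Theta(\xi)>\lambda$, then the double sum is at least $\lambda/C$, and this remains true when each term is replaced by its minimum with $\lambda$. The integral over $\T$ of such a truncated term is at most $C(2^{-j}\lambda)^{1/2}$. By Chebyshev's inequality and \eqref{eq:count},
\begin{equation*}
\big|\{\xi:P_\Theta(\xi)>\lambda\}\big|\leq\frac{CK_s(\Theta)}{\lambda^{1/2}}\sum_{2^j>c\lambda}2^{j(1/2-s)}\leq\frac{CK_s(\Theta)}{\lambda^s}.\qedhere
\end{equation*}
\end{proof}

For a zero $z_n$, let $I_n=\{\xi\in\T:\abs{\xi-z_n}<\alpha(1-\abs{z_n})\}$. This is either $\T$ or an open arc centered at $z_n/\abs{z_n}$. Its length is comparable to $1-\abs{z_n}$, and $F_\Theta=\sum_n(1-\abs{z_n})^{-1}\chi_{I_n}$. In the next lemma, the exclusion of singular factors is due to Ahern and Clark \cite{AC}. The zeros are sorted by the level sets of $F_\Theta$, as in \cite{GN17} and in the atomic decomposition of tent spaces used in \cite{Lu}.

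\begin{lemma}\label{lem:F}
Let $1/2<s\leq1$, and let $\Theta$ be inner. Then $P_\Theta\in L^s_w$ if and only if $\Theta$ is a Blaschke product and $F_\Theta\in L^s_w$. In this case the two norms are comparable.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\begin{equation*}
\int_{\T}\frac{d\nu(\zeta)}{\abs{\xi-\zeta}}\leq\big(\nu(\T)P_\Theta(\xi)\big)^{1/2}.
\end{equation*}
The left-hand side is not integrable unless $\nu=0$, while $L^s_w\subset L^{1/2}(\T)$. Since also $F_\Theta\leq\alpha^2P_\Theta$ on $\T$, one implication follows.

Conversely, let $\nu=0$ and $K=\nm{F_\Theta}_{L^s_w}^s<\infty$. For $k\in\mathbb{Z}$, put $E_k=\{F_\Theta>2^k\}$ and
\begin{equation*}
Z_k=\big\{n:\abs{I_n\cap E_k}>\abs{I_n}/2\geq\abs{I_n\cap E_{k+1}}\big\}.
\end{equation*}
Every index $n$ lies in exactly one $Z_k$. Let $\mathcal{M}$ be the uncentered Hardy--Littlewood maximal operator. The open set $U_k=\bigcup_{n\in Z_k}I_n$ is contained in $\{\mathcal{M}\chi_{E_k}>1/2\}$, and so $\abs{U_k}\leq CK2^{-ks}$. Define
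\begin{equation*}
p_k(\xi)=\sum_{n\in Z_k}\frac{1-\abs{z_n}^2}{\abs{\xi-z_n}^2},\qquad
g_k=\sum_{n\in Z_k}\frac{\chi_{I_n\setminus E_{k+1}}}{1-\abs{z_n}}.
\end{equation*}
Then $P_\Theta=\sum_kp_k$ on $\T$, and $g_k\leq2^{k+1}\chi_{U_k}$. Each term of $g_k$ has integral at least $c$.

The Poisson integral at $z_n$ of a function $\varphi\geq0$ is at most $C\inf_{I_n}\mathcal{M}\varphi$. Hence $\int p_k\varphi\leq C\int g_k\,\mathcal{M}\varphi$, and by duality
\begin{equation}\label{eq:L2}
\nm{p_k}_{L^2}\leq C\nm{g_k}_{L^2}\leq CK^{1/2}\,2^{k(1-s/2)}.
\end{equation}

Next, fix $1/2<q<s$. For a component $J$ of $U_k$, let $p_{k,J}$ be the part of $p_k$ coming from those $n$ with $I_n\subset J$. The number of such $n$ is at most $C\int_Jg_k\leq C2^k\abs{J}$. Therefore $\int p_{k,J}\leq C2^k\abs{J}$. Outside the concentric arc $3J$ we also have
\begin{equation*}
p_{k,J}(\xi)\leq C2^k\abs{J}^2\dist(\xi,J)^{-2}.
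\end{equation*}
Using H\"older's inequality on $3J$, and $2q>1$ on its complement, we get $\int p_{k,J}^q\leq C2^{kq}\abs{J}$. Since $q<1$, summation over $J$ gives
\begin{equation}\label{eq:Lq}
\int_{\T}p_k^q\leq CK\,2^{k(q-s)}.
\end{equation}
By Chebyshev's inequality, \eqref{eq:L2} and \eqref{eq:Lq},
\begin{equation*}
\big|\{\xi:P_\Theta(\xi)>\lambda\}\big|\leq\frac{C}{\lambda^2}\bigg(\sum_{2^k\leq\lambda}\nm{p_k}_{L^2}\bigg)^2+\frac{C}{\lambda^q}\sum_{2^k>\lambda}\int_{\T}p_k^q\leq\frac{CK}{\lambda^s}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:M}
Let $B$ be a non-constant Blaschke product. Then $F_B\in L^1_w$ if and only if $M=M(B)<\infty$, and in this case
\begin{equation*}
\frac{c\,M}{\log(1+M)}\leq\nm{F_B}_{L^1_w}\leq C\,M\log(1+M).
\end{equation*}
\end{lemma}

\begin{proof}
Let $M_j$ be the number of zeros in $\A_j$, and let $F_j$ be the corresponding part of $F_B$. Then
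\begin{equation*}
F_j\leq2^jM_j,\qquad\big|\{F_j>0\}\big|\leq C2^{-j}M_j,\qquad cM_j\leq\int_{\T}F_j\leq CM_j.
\end{equation*}
Suppose that $M<\infty$. The functions $F_j$ with $2^j\leq\lambda/(4M)$ add up to at most $\lambda/2$. Those with $2^j>\lambda$ are supported in a set of length at most $CM/\lambda$. At most $C\log(1+M)$ indices remain, and Chebyshev's inequality applied to their sum gives the upper bound.

Conversely, suppose that $K=\nm{F_B}_{L^1_w}<\infty$ and $M_j\geq1$. For $0<\kappa<1$,
\begin{equation*}
cM_j\leq\int_0^{2^jM_j}\big|\{F_j>\lambda\}\big|\,d\lambda\leq C\kappa M_j+\int_{\kappa2^j}^{2^jM_j}\frac{K}{\lambda}\,d\lambda=C\kappa M_j+K\log\frac{M_j}{\kappa}.
\end{equation*}
Taking $\kappa$ small gives $M_j\leq CK\log(1+M_j)$ for every $j$. Hence $M$ is finite, and the lower bound holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b), and (b) implies (c) by Proposition~\ref{prop:basic}(ii). Assume (c). For $s>1/2$ and any inner function $\Theta$,
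\begin{equation}\label{eq:chain}
[\Theta']_{\omega,s}\leq\wh(1)\nm{\Theta'}_{H^s_w}^s\leq4^s\,\wh(1)\nm{P_\Theta}_{L^s_w}^s\leq CK_s(\Theta)\leq C\,[\Theta']_{\omega,s}.
\end{equation}
The first inequality follows from \eqref{eq:W}, and the second from \eqref{eq:SP} and \eqref{eq:radial}. The last two are Propositions~\ref{prop:P} and~\ref{prop:level}. Thus $\Theta\in\B^{\omega,1}_w$ if and only if $P_\Theta\in L^1_w$. By Lemmas~\ref{lem:F} and~\ref{lem:M}, this happens exactly when $\Theta$ is an exponential Blaschke product.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:range}}\label{sec:range}

Theorem~\ref{thm:range} is the combination of \eqref{eq:chain} and Lemma~\ref{lem:F}. Let us also justify the remark about $s>1$. If \eqref{eq:L} holds and $\Theta\in\B^{\omega,s}_w$ with $s>1$, then Proposition~\ref{prop:level} and \eqref{eq:count} show that $\Omega$ is relatively compact in $\D$. By Lemma~\ref{lem:key}(i), $\Theta'$ is then bounded, and so $\Theta$ is a finite Blaschke product.

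By Theorem~\ref{thm:range}, $[B']_{\omega,1}$ is comparable to $\nm{F_B}_{L^1_w}$. The estimates in Theorem~\ref{thm:sharp} therefore follow from Lemma~\ref{lem:M}. To see that they are sharp, fix $k\geq1$. For each $i=0,\dots,k$, take $2^{k-i}$ distinct zeros of multiplicity $2^i$ on a circle $1-\abs{z}=y_i$. When the $y_i$ are small, we can place these zeros so that the arcs $I_n$ of distinct points are disjoint. Then the $i$th group produces a set of length comparable to $2^{k-i}y_i$, on which $F_B=2^i/y_i$.

First let $y_i=2^iy$, with $y$ small. The circles lie in different annuli $\A_j$, so $M=2^k$. Moreover, $F_B=1/y$ on a set of length comparable to $(k+1)2^ky$. Hence $\nm{F_B}_{L^1_w}\geq cM\log(1+M)$.

Next let $y_i=y$ for all $i$. Now $M=(k+1)2^k$, while $\abs{\{F_B\geq2^i/y\}}\leq C2^{k-i}y$ for each $i$. Hence $\nm{F_B}_{L^1_w}\leq C2^k\leq CM/\log(1+M)$. This completes the proof of Theorem~\ref{thm:sharp}.

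\section{Proof of Theorem~\ref{thm:all}}

In this section the constants may also depend on the inner function. By \eqref{eq:SP}, the condition $[G_\Theta]_{\omega,s}<\infty$ always implies $\Theta\in\B^{\omega,s}_w$.

\subsection{Sufficiency of \eqref{eq:L}}

Assume \eqref{eq:L}, and let $\Theta\in\B^{\omega,s}_w$ be inner. By \eqref{eq:W}, $D=\sup_\lambda\lambda^sW_{\Theta'}(\lambda)$ is finite. The idea is to detect the points where $1-\abs{\Theta}$ has size $t$ by applying Lemma~\ref{lem:key} to a power $\Theta^n$ with $n$ of order $1/t$.

Proposition~\ref{prop:level} and \eqref{eq:levels} show that, for each fixed $n\geq1$,
\begin{equation}\label{eq:apriori}
m_{\Theta^n}(y)=m_\Theta(y,1-4^{-1/n})\leq C_ny^s,\quad y>0.
\end{equation}
Let $L=L(3/4)$, and fix a constant $0<\e<1$ with $L^{1+s}\e^2/s\leq1/2$. For $0<t<1$, put $n(t)=\max\{1,\lfloor\e/t\rfloor\}$ and $\Theta^{[t]}=\Theta^{n(t)}$. Note that $t\,n(t)\geq\e/2$.

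If $t\leq\e$, then $\abs{(\Theta^{[t]})'}\leq(\e/t)\abs{\Theta'}$. Hence Lemma~\ref{lem:key}(ii) gives
\begin{equation*}
m_{\Theta^{[t]}}(y)\leq L\int_0^{Ly}\Big(\e^2m_{\Theta^{[t]}}(h)+d_{\Theta'}(h,t/h)\Big)\frac{dh}{h}.
\end{equation*}
For $0<\tau<\e$, define
\begin{equation*}
X_\tau(\lambda)=\int_\tau^\e m_{\Theta^{[t]}}(t/\lambda)\,\omega(t)\,dt,\qquad D_\tau=\sup_{\lambda>0}\lambda^sX_\tau(\lambda).
\end{equation*}
Only finitely many powers of $\Theta$ occur here, so $D_\tau<\infty$ by \eqref{eq:apriori}. In the preceding inequality, take $y=t/\lambda$, substitute $h=t/v$, and integrate against $\omega(t)\,dt$. This yields
\begin{equation*}
X_\tau(\lambda)\leq L\int_{\lambda/L}^\infty\big(\e^2X_\tau(v)+W_{\Theta'}(v)\big)\frac{dv}{v}\leq\frac{L^{1+s}}{s}\,\frac{\e^2D_\tau+D}{\lambda^s}.
\end{equation*}
By the choice of $\e$, we conclude that $D_\tau\leq2L^{1+s}D/s$, independently of $\tau$. Letting $\tau\to0^+$, and using \eqref{eq:apriori} with $n=1$ for $\e<t<1$, we obtain
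\begin{equation*}
X(\lambda):=\int_0^1m_{\Theta^{[t]}}(t/\lambda)\,\omega(t)\,dt\leq C\lambda^{-s},\quad\lambda>0.
\end{equation*}

Now suppose that $1-\abs{z}=t/\lambda$ and $G_\Theta(z)>\lambda$. Then $t<1$, and $\abs{\Theta(z)}^2<e^{-t}$ by \eqref{eq:modulus}. Consequently $1-\abs{\Theta^{[t]}(z)}^2>\delta$, where $\delta=1-e^{-\e/2}$. Applying \eqref{eq:levels} to $\Theta^{[t]}$, we get
\begin{equation*}
W_{G_\Theta}(\lambda)\leq\int_0^1m_{\Theta^{[t]}}(t/\lambda,\delta)\,\omega(t)\,dt\leq L(\delta)\int_{\lambda/L(\delta)}^\infty X(v)\,\frac{dv}{v}\leq C\lambda^{-s}.
\end{equation*}
By \eqref{eq:W}, $[G_\Theta]_{\omega,s}<\infty$.

\subsection{Necessity of \eqref{eq:L}}

Assume that \eqref{eq:L} fails, and let $S\in\B^{\omega,s}_w$ be given by Proposition~\ref{prop:basic}(ii). We show that $[G_S]_{\omega,s}<\infty$ leads to a contradiction.

If $\abs{S((1-y)\xi)}<1/2$, then $P_S((1-y)\xi)\geq3/(8y)$ by \eqref{eq:SP}. By \eqref{eq:radial}, it follows that $G_S((1-h)\xi)>1/(11y)$ for all $0<h\leq y$. Hence, by \eqref{eq:W},
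\begin{equation*}
\wh(1/11)\,m_S(y)\leq W_{G_S}\big(1/(11y)\big)\leq Cy^s.
\end{equation*}
Put $\sigma=\min\{s,1/2\}$. Lemma~\ref{lem:key}(i) and \eqref{eq:kernel} now give
\begin{equation*}
\int_{\T}\big(1-\abs{S((1-y)\xi)}^2\big)\,\abs{d\xi}\leq Cy\int_0^1\frac{m_S(h)}{h\max\{y,h\}}\,dh\leq Cy^\sigma,\quad 0<y<1.
\end{equation*}
On the other hand, \eqref{eq:little} shows that the derivative of $\log(1-\abs{S(r\xi)}^2)$ with respect to $r$ is $o(1/(1-r))$, uniformly in $\xi$. Thus $1-\abs{S(z)}^2\geq c\,(1-\abs{z})^{\sigma/2}$ throughout $\D$. The two estimates are incompatible as $y\to0^+$, and Theorem~\ref{thm:all} is proved.

\end{document}
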